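# A Short Convergence Proof for Asynchronous Opinion Dynamics in Social Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the social Hegselmann-Krause model, $n$ agents hold opinions in $\mathbb{R}^d$ and are linked by a graph $G=(V,E)$. In each step a random agent averages its opinion with those of its neighbors within distance $\varepsilon$. Berenbrink, Hoefer, Kaaser, Lenzner, Rau and Schmand proved that it takes $O(n|E|^2(\varepsilon/\delta)^2)$ steps in expectation until all agents that influence each other are within distance $\delta$.

We give a short proof of this theorem, including its sharper form in terms of the initial potential. We compare each agent's update with a small step towards the midpoint of a longest edge. This works directly in any dimension and needs no estimate of how far the agents actually move. A similar comparison gives their bound of $O(n^3(n^2+(\varepsilon/\delta)^2))$ for the complete social network.

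## 1 Introduction

People revise their opinions by talking to their acquaintances, and they listen mostly to those with whom they already roughly agree. The model of Hegselmann and Krause [5] describes this behavior by a simple rule: an agent averages over the opinions that are close to its own. Since opinions determine who listens to whom, the network of influence changes along with them. This feedback makes it difficult to tell how long a *Hegselmann-Krause system (HKS)* needs to settle.

We consider systems in which the agents act one at a time, in random order, and communicate along the edges $E$ of an arbitrary social network. Berenbrink et al. [1] showed that the expected time to reach a $\delta$-stable state is $O(n|E|^2(\varepsilon/\delta)^2)$ in every dimension. In this paper we derive their result from the fact that the mean of a set of points minimizes the sum of squared distances to them.

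### 1.1 Related Work

**Synchronous HKSs on Complete Networks.** When all agents update simultaneously, Bhattacharyya et al. [2] proved termination in a number of rounds polynomial in $n$ and $d$. Etesami and Başar [4] removed the dependence on $d$, and Martinsson [7] obtained $O(n^4)$ rounds by a spectral argument. These analyses use the sum of truncated squared distances as a potential, following Roozbehani, Megretski and Frazzoli [9].

**Synchronous HKSs on Arbitrary Social Networks.** Bhattacharyya and Shiragur [3] proved that $O(n^5(\varepsilon/\delta)^2)$ rounds suffice to reach a $\delta$-stable state. We use their notion of stability.

**Asynchronous HKSs.** Etesami and Başar [4] interpreted asynchronous updates as best responses in a potential game and obtained a bound of $O(n^9(\varepsilon/\delta)^2)$ for the complete network. The closest work to ours is that of Berenbrink et al. [1], who proved both theorems below up to constant factors. They also gave instances that need $\Omega(n^4)$ steps. We know of no other proof of their upper bounds. Recently, Hoefer et al. [6] studied ordinal update rules. For the median rule, they show that a truncated potential decreases by using that a median minimizes the sum of distances.

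**Other Iterative Processes.** Comparing an optimal move with a convenient alternative, and then summing over all possible movers, is a standard technique. It appears in the analysis of randomized coordinate descent by Richtárik and Takáč [8] and in Roughgarden's smoothness arguments for games [10]. We apply it with an alternative suited to HKSs.

### 1.2 Model and Notation

A state $S=(G,\varepsilon,x)$ of a $d$-dimensional HKS consists of an undirected graph $G=(V,E)$ on $n$ agents, a confidence bound $\varepsilon>0$, and a position $x(v)\in\mathbb{R}^d$ for each agent $v$. The *length* of an edge $\{u,v\}$ is the Euclidean distance $\|x(u)-x(v)\|$. An edge is *active* if its length is at most $\varepsilon$. We write $\mathcal{E}$ for the set of active edges and $\lambda$ for the largest length of an active edge, with $\lambda=0$ if there is none. The *influencing neighborhood* of $v$ is

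$$
\mathcal{N}(v)=\{v\}\cup\{u : \{u,v\}\in\mathcal{E}\}.
$$

In each step, one agent $v$ is chosen independently and uniformly at random. It moves to the mean of the points $x(u)$, $u\in\mathcal{N}(v)$, and all other agents stay in place. This gives a sequence of states $S_0,S_1,\dots$, and a subscript $t$ refers to the state $S_t$. For $\delta>0$, a state is *$\delta$-stable* if $\lambda\le\delta$. The *convergence time* $T$ is the first $t$ for which $S_t$ is $\delta$-stable.

As in [1], we use the potential

$$
\Phi(S)=\sum_{\{u,v\}\in E}\min\{\|x(u)-x(v)\|^2,\varepsilon^2\},
$$

which satisfies $0\le\Phi(S)\le|E|\varepsilon^2$. For a given state, $\Delta(v)$ denotes the amount by which $\Phi$ decreases if $v$ is updated.

### 1.3 Our Contribution

We give a new proof of the main theorem of [1].

**Theorem 1.** *For every $d$-dimensional HKS with initial state $S_0$ and every $\delta>0$,*

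$$
\mathbb{E}[T]\;\le\;\frac{n|E|\,\Phi(S_0)}{\delta^2}\;\le\; n|E|^2\left(\frac{\varepsilon}{\delta}\right)^2 .
$$

The proof in [1] is organized around the distances that the agents move. It constructs a one-dimensional HKS by projection and relates its edges, neighborhoods and movements to the original ones. It then bounds the total movement in that system by a cut argument and computes the potential drop caused by a given movement. The Cauchy-Schwarz inequality combines these estimates.

We keep the potential and the aim of bounding its expected drop in terms of $\lambda$, but we bypass the movements. The drop caused by an update is at least the gain from any *trial step* that we choose for the agent. We let every agent try a step of length $\eta$ towards the midpoint of a longest active edge. That edge gains $4\eta\lambda$, and no edge loses anything to first order in $\eta$. The second-order cost is at most $4\eta^2$ per active edge. Choosing $\eta$ finishes the argument, so the auxiliary system, the movement bound and the formula for the drop are not needed.

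A second choice of trial steps gives the improved bound of [1] for complete networks.

**Theorem 2.** *If $G=K_n$, then $\mathbb{E}[T]\le n^5+n^3(\varepsilon/\delta)^2$ for every initial state, every dimension and every $\delta>0$.*

## 2 Social Hegselmann-Krause Systems

We prove Theorem 1 with two lemmas about a fixed state. Lemma 3 compares an update with an arbitrary trial step $z$, and Lemma 4 chooses the trial steps.

**Lemma 3.** *For every agent $v$ and every $z\in\mathbb{R}^d$,*

$$
\Delta(v)\;\ge\;\sum_{u\in\mathcal{N}(v)}\Big(2\langle z,\,x(u)-x(v)\rangle-\|z\|^2\Big).
$$

*In particular, $z=0$ gives $\Delta(v)\ge0$.*

*Proof.* Let $f(y)=\sum_{u\in\mathcal{N}(v)}\|x(u)-y\|^2$. The update moves $v$ to the mean $y^*$ of the points in this sum, which minimizes $f$. Only edges at $v$ change their length. An inactive edge already contributes the maximum $\varepsilon^2$ to $\Phi$, so its contribution cannot grow. The active edges at $v$ together contribute exactly $f(x(v))$ before the update and at most $f(y^*)$ after it. Hence

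$$
\Delta(v)\;\ge\; f(x(v))-f(y^*)\;\ge\; f(x(v))-f(x(v)+z),
$$

and expanding the squares gives the claim. ∎

**Lemma 4.** *If $\lambda>0$, then $\sum_{v\in V}\Delta(v)\ge\lambda^2/|\mathcal{E}|$.*

*Proof.* Let $\{a,b\}$ be an active edge of length $\lambda$, and place the origin at its midpoint. Write $x(v)=r_vp_v$, where $r_v\ge0$ and $p_v$ is a unit vector, chosen arbitrarily if $r_v=0$.

Let $\eta>0$, and let $W$ be the set of endpoints of active edges. Apply Lemma 3 with $z=-\eta p_v$ to each $v\in W$, and add the inequalities. The agents outside $W$ have $\Delta(v)=0$. The number of terms $-\|z\|^2=-\eta^2$ is $2|\mathcal{E}|+|W|\le4|\mathcal{E}|$. The inner products with $u=v$ vanish. The others come in pairs, one pair for each active edge $\{u,v\}$, with sum

$$
2\eta\,\langle p_v-p_u,\;r_vp_v-r_up_u\rangle
=2\eta\,(r_u+r_v)\big(1-\langle p_u,p_v\rangle\big)\;\ge\;0. \tag{1}
$$

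For the edge $\{a,b\}$ we have $r_a+r_b=\lambda$ and $p_b=-p_a$, so (1) equals $4\eta\lambda$. Therefore

$$
\sum_{v\in V}\Delta(v)\;\ge\;4\eta\lambda-4|\mathcal{E}|\eta^2 .
$$

Take $\eta=\lambda/(2|\mathcal{E}|)$. ∎

*Proof of Theorem 1.* Given $S_t$, the expected drop of $\Phi$ in step $t$ is $\frac1n\sum_v\Delta_t(v)$. The drops are nonnegative and add up to at most $\Phi(S_0)$, so

$$
\mathbb{E}\Big[\sum_{t\ge0}\sum_{v\in V}\Delta_t(v)\Big]\;\le\; n\,\Phi(S_0). \tag{2}
$$

By Lemma 4, every $t$ with $\lambda_t>\delta$ contributes at least $\delta^2/|E|$ to this sum. The expected number of such $t$ is thus at most $n|E|\Phi(S_0)/\delta^2$, and every $t<T$ is among them. Finally, $\Phi(S_0)\le|E|\varepsilon^2$. ∎

This completes the proof of the main theorem. We add three remarks.

First, a system may leave a $\delta$-stable state again. The proof counts all times at which the state is not $\delta$-stable, including those after $T$. So with probability one the system eventually remains $\delta$-stable forever.

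Second, the sign in (1) is the classical monotonicity of the gradient of the Euclidean norm. For $d=1$, the expression in (1) is nonzero only for edges across the midpoint, and these form the cut used in [1]. The radial trial step is what lets us treat all dimensions at once.

Third, Lemma 4 gives an expected drop of at least $\lambda^2/(n|\mathcal{E}|)$, whereas the arXiv version of [1] states this bound with an additional factor of $2$. That factor is slightly too large. For two agents joined by an active edge, the drop is $\frac34\lambda^2=\frac32\cdot\lambda^2/(n|\mathcal{E}|)$. The asymptotic results of [1] are unaffected.

## 3 Special Network Topologies

For the complete network we follow [1] in separating the states with $\lambda>\varepsilon/2$ from the others. In the latter states it suffices to let the two endpoints of a longest active edge try its midpoint.

**Lemma 5.** *If $G=K_n$ and $0<\lambda\le\varepsilon/2$, then $\sum_{v\in V}\Delta(v)\ge\lambda^2$.*

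*Proof.* Let $\{a,b\}$ be an active edge of length $\lambda$. Every agent in $\mathcal{N}(a)$ is within distance $2\lambda\le\varepsilon$ of $b$, so it belongs to $\mathcal{N}(b)$. By symmetry, $\mathcal{N}(a)=\mathcal{N}(b)$.

Let $z=(x(b)-x(a))/2$. Apply Lemma 3 to $a$ with trial step $z$ and to $b$ with trial step $-z$. Adding the two inequalities gives

$$
\Delta(a)+\Delta(b)\;\ge\;\sum_{u\in\mathcal{N}(a)}\Big(2\langle z,\,x(b)-x(a)\rangle-2\|z\|^2\Big)
=|\mathcal{N}(a)|\,\frac{\lambda^2}{2}\;\ge\;\lambda^2 .
$$

All other $\Delta(v)$ are nonnegative. ∎

*Proof of Theorem 2.* We have $|E|\le n^2/2$ and $\Phi(S_0)\le n^2\varepsilon^2/2$. By (2) and Lemma 4, the expected number of times $t$ with $\lambda_t>\varepsilon/2$ is at most $4n|E|\Phi(S_0)/\varepsilon^2\le n^5$. By (2) and Lemma 5, the expected number with $\delta<\lambda_t\le\varepsilon/2$ is at most $n\Phi(S_0)/\delta^2\le n^3(\varepsilon/\delta)^2$. Every $t<T$ is of one of these two kinds. ∎

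## 4 Conclusion

The upper bounds of Berenbrink et al. for arbitrary and for complete social networks both follow from comparing the averaging update with a step towards the midpoint of a longest active edge. Our proof does not improve the order of these bounds. In particular, for constant $\varepsilon/\delta$ it leaves open the gap between their lower bound of $\Omega(n^4)$ and the general upper bound of $O(n^5)$. They show that the one-step estimate is tight up to a constant factor, so a better upper bound would have to use another potential or several steps at once.
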